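\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{propD}{Proposition D}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\bL}{\mathbf L}
\newcommand{\boh}{\mathbf h}
\newcommand{\caU}{\mathcal U}

\begin{document}
\title[Graded Lie algebras of type FP and subexponential growth]
{Graded Lie algebras of type FP and subexponential growth:
a short proof of Weigel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Th.~Weigel proved that an $\N$-graded Lie algebra of type FP which is
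generated in degree $1$ and grows subexponentially has finite dimension.
We give a short proof, valid over every field and without any condition
on the generators (cf. Thm.~A). It rests on one inequality for the graded
Euler characteristic on the interval $(0,1)$ (cf. Prop.~D), which bounds
the dimension by the multiplicity of $1$ as a root of a polynomial.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}
Slow growth often forces nilpotency. The model is M.~Gromov's theorem,
which finds a nilpotent subgroup of finite index in every finitely
generated group of polynomial growth (cf. \cite{gromov}). For graded Lie
algebras slow growth is not enough, as the infinite-dimensional filiform
algebras show. Th.~Weigel proved in \cite{weigel} that a homological
finiteness condition excludes all such examples. This note gives an
elementary proof of his theorem.

Let $\bL=\bigoplus_{k\geq1}\bL_k$ be an $\N$-graded Lie algebra over a
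field $\F$, with enveloping algebra $\caU(\bL)$. It has \emph{finite type}
if every $\bL_k$ is finite-dimensional, and its \emph{entropy} is then
\begin{equation}
\boh(\bL)=\limsup_{k\to\infty}\sqrt[k]{\dim(\bL_k)}.
\end{equation}
It is \emph{of type FP} if the trivial $\caU(\bL)$-module $\F$ has finite
projective dimension and admits a resolution by finitely generated
projective modules. This implies finite type (cf. Fact~\ref{fact:FP}).
We prove Weigel's theorem \cite[Thm.~A]{weigel} in the following form,
which omits his hypothesis that $\bL_1$ generates $\bL$
(cf. Thm.~\ref{thm:main}).

\begin{thmA}
An $\N$-graded Lie algebra $\bL$ of type FP with $\boh(\bL)\leq1$ has
finite dimension. In particular, it is nilpotent and $\boh(\bL)=0$.
\end{thmA}

Both corollaries from the introduction of \cite{weigel} are recovered
as well (cf. \S\ref{ss:chifin}, \S\ref{s:koszul}).

\begin{corB}
If a finitely generated $\N$-graded Lie algebra $\bL$ has entropy $1$ and
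finite cohomological dimension, then $H^k(\bL,\F)$ is infinite-dimensional
for some $k\geq2$.
\end{corB}

\begin{corC}
A Koszul Lie algebra $\bL$ with $\boh(\bL)\leq1$ is equal to $\bL_1$, and
so is abelian of finite dimension.
\end{corC}

Write $\chi_{\bL}(y)$ for the power series whose $t$-th coefficient is the
Euler characteristic of the homology of $\bL$ in internal degree $t$
(cf. \eqref{eq:chi}). All three statements come from the following
estimate (cf. \S\ref{ss:est}).

\begin{propD}
Suppose that $\bL$ has finite type and that $\boh(\bL)\leq1$. Put
$d_N=\dim(\bL_1\oplus\cdots\oplus\bL_N)$. For $0<y<1$ the series
$\chi_{\bL}(y)$ converges, and
\begin{equation}
\label{eq:est}
0\leq\chi_{\bL}(y)\leq(1-y^N)^{d_N}\qquad\text{for all }N\geq1.
\end{equation}
\end{propD}

If $\bL$ is of type FP, then $\chi_{\bL}$ is a non-zero polynomial. By
\eqref{eq:est} it vanishes at $1$ to order at least $d_N$. So the numbers
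$d_N$ are bounded, which is Theorem~A. Beyond linear algebra and calculus,
the proof uses only that the Chevalley--Eilenberg complex computes Lie
algebra homology.

The proof in \cite{weigel} studies the same polynomial through its complex
roots. It passes from the entropy of $\bL$ to that of $\caU(\bL)$ by
Berezny\u\i's lemma, and shows by algebraic number theory that all roots
are roots of unity. It then proves a generalized Witt formula and
evaluates necklace polynomials at roots of unity to find one component
$\bL_k=0$. None of these steps is needed here.

There are two other routes to Theorem~A. In characteristic different from
$2$ it follows, after doubling all degrees, from an earlier theorem of
Y.~F\'elix, S.~Halperin and J.-C.~Thomas (cf. \cite{fht07}), which builds
on their growth estimates in rational homotopy theory (cf. \cite{fht82}).
Their theorem assumes only finite type and finite cohomological dimension,
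and our argument does not recover it. Alternatively, one can use
M.~K.~Smith's theorem that $\caU(\bL)$ has intermediate growth when $\bL$
is infinite-dimensional of subexponential growth (cf. \cite{smith}). The
Hilbert series $1/\chi_{\bL}$ of $\caU(\bL)$ then cannot be rational, by
the asymptotics of the coefficients of rational functions
(cf. \cite[Prop.~1.3, Thm.~1.6]{drensky}).

The second route is the closest to ours. Discarding all but finitely many
factors of a product, as we do below, is also how one sees that
$\caU(\bL)$ grows faster than any polynomial. The saving comes from
applying this to the values of $\chi_{\bL}$ itself. One then needs no
growth theorem for $\caU(\bL)$, no location of poles and no coefficient
asymptotics. The product formula for $\chi_{\bL}$ is classical
(cf. \cite{gale}), and so is the study of such products as $y\to1$
(cf. \cite{pet99} for enveloping algebras). V.~Petrogradsky has also
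obtained infiniteness results for the homology and the Euler characteristic
of finitely generated graded Lie algebras of subexponential growth
(cf. \cite[\S9, Thm.~49]{pet24}). We know these only from the summary at
the start of his paper, and cannot exclude an overlap in method.

\section{The homology of graded Lie algebras}
\label{s:hom}
The field $\F$ is arbitrary. Lie algebras are ordinary ones, so the
grading introduces no signs.

\subsection{The graded Euler characteristic}
\label{ss:euler}
The space $H_s(\bL)=\Tor_s^{\caU(\bL)}(\F,\F)$ is the $s$-th homology of
the exterior algebra $\Lambda^\bullet(\bL)$ with the differential
\[
\partial(x_1\wedge\cdots\wedge x_s)=\sum_{i<j}(-1)^{i+j}\,
[x_i,x_j]\wedge x_1\wedge\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots
\wedge x_s,
\]
and the dual complex computes $H^s(\bL,\F)\simeq H_s(\bL)^\ast$
(cf. \cite[Thm.~7.7.2, Cor.~7.7.3]{weibel}). The grading of $\bL$ induces
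an \emph{internal degree} $t$ on $\Lambda^\bullet(\bL)$, which $\partial$
preserves. Thus $H_s(\bL)=\bigoplus_{t\geq s}H_{s,t}(\bL)$.

Let $\bL$ have finite type, and fix an ordered basis $B$ of $\bL$
consisting of homogeneous elements. For a finite set $S\subseteq B$ put
$\deg S=\sum_{b\in S}\deg b$. The wedge product of the elements of $S$
lies in $\Lambda^{|S|}(\bL)$ and has internal degree $\deg S$. These
products form a basis of $\Lambda^\bullet(\bL)$, with finitely many members
in each internal degree. A finite-dimensional complex has the same Euler
characteristic as its homology. Applying this in each internal degree
gives the identity of formal power series
\begin{equation}
\label{eq:chi}
\chi_{\bL}(y):=\sum_{t\geq0}\Big(\sum_{s\geq0}(-1)^s\dim H_{s,t}(\bL)\Big)y^t
=\sum_{\substack{S\subseteq B\\ S\text{ finite}}}(-1)^{|S|}\,y^{\deg S}.
\end{equation}
The constant term is $1$. As $H_{s,t}(\bL)$ is dual to
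$\Ext^{s,t}_{\caU(\bL)}(\F,\F)$, this is the characteristic power series
of \cite{weigel}.

\subsection{Finiteness conditions}
Following \cite{weigel}, we call $\bL$ \emph{$\chi$-finite} if it has
finite type and $\chi_{\bL}$ is a polynomial.

\begin{fact}
\label{fact:FP}
If $\bigoplus_sH_s(\bL)$ has finite dimension, then $\bL$ is
$\chi$-finite. This applies whenever $\bL$ is of type FP.
\end{fact}

\begin{proof}
Since $H_1(\bL)=\bL/[\bL,\bL]$, we have
$\dim\bL_k\leq\dim H_1(\bL)+\sum_{i+j=k}\dim\bL_i\cdot\dim\bL_j$.
By induction $\bL$ has finite type, and only finitely many spaces
$H_{s,t}(\bL)$ in \eqref{eq:chi} are non-zero. If $\bL$ is of type FP,
a resolution by finitely generated projective modules shows that each
$H_s(\bL)$ has finite dimension, and one of finite length shows that
$H_s(\bL)=0$ for large $s$.
\end{proof}

\section{Graded Lie algebras of entropy at most $1$}
\label{s:main}

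\subsection{The estimate on the unit interval}
\label{ss:est}
The bound on the entropy is used once, to justify summing
\eqref{eq:chi} in a different order.

\begin{proof}[Proof of Proposition D]
Fix $0<y<1$, and let $B_M$ be the finite set of elements of $B$ of degree
at most $M$. By the root test, $c=\sum_{k\geq1}\dim(\bL_k)\,y^k$ is
finite. Since $1+u\leq e^u$,
\[
\sum_{S\subseteq B_M}y^{\deg S}=\prod_{b\in B_M}(1+y^{\deg b})\leq e^{c}
\qquad\text{for all }M.
\]
So the last sum in \eqref{eq:chi} converges absolutely, and its terms may
be collected in any order. Hence $\chi_{\bL}(y)$ converges, and
\begin{equation}
\label{eq:prod}
\chi_{\bL}(y)=\lim_{M\to\infty}\sum_{S\subseteq B_M}(-1)^{|S|}y^{\deg S}
=\lim_{M\to\infty}\prod_{b\in B_M}(1-y^{\deg b}).
\end{equation}
Every factor lies between $0$ and $1$, and the $d_N$ factors with
$b\in B_N$ are at most $1-y^N$. This proves \eqref{eq:est}.
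\end{proof}

\subsection{$\chi$-finite Lie algebras}
\label{ss:chifin}
By Fact~\ref{fact:FP}, the next statement contains Theorem~A.

\begin{thm}
\label{thm:main}
If $\bL$ is $\chi$-finite and $\boh(\bL)\leq1$, then
$\dim(\bL)\leq\deg(\chi_{\bL})$. In particular, $\bL$ is nilpotent and
$\boh(\bL)=0$.
\end{thm}

\begin{proof}
As $\chi_{\bL}\neq0$, we can write $\chi_{\bL}(y)=(1-y)^rq(y)$ with a
polynomial $q$ such that $q(1)\neq0$. From \eqref{eq:est} and
$1-y^N\leq N(1-y)$ we get
\[
0\leq q(y)\leq N^{d_N}(1-y)^{d_N-r}\qquad\text{for }0<y<1.
\]
If $d_N>r$, letting $y\to1$ gives $q(1)=0$, a contradiction. So
$d_N\leq r$ for all $N$, and $\dim(\bL)\leq r\leq\deg(\chi_{\bL})$.

Thus $\bL_k=0$ for large $k$, and $\boh(\bL)=0$. The $j$-th term of the
lower central series lies in $\bigoplus_{k\geq j}\bL_k$, so $\bL$ is
nilpotent.
\end{proof}

\begin{proof}[Proof of Corollary B]
The spaces $H_0(\bL)=\F$ and $H_1(\bL)=\bL/[\bL,\bL]$ have finite
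dimension, and $H_s(\bL)=0$ for large $s$. If $H^k(\bL,\F)$ had finite
dimension for all $k\geq2$, then $\bL$ would be $\chi$-finite by
Fact~\ref{fact:FP}, and Theorem~\ref{thm:main} would give $\boh(\bL)=0$.
\end{proof}

\begin{rem}
(a) Theorem~\ref{thm:main} also contains \cite[Thm.~3.7]{weigel}, where
$\bL$ is $\chi$-finite and the growth hypothesis reads
$\boh(\caU(\bL))=1$. Indeed, $\bL_k$ embeds in $\caU(\bL)_k$, so
$\boh(\bL)\leq\boh(\caU(\bL))$.

\noindent
(b) The bound $\dim(\bL)\leq r$ in the proof is an equality. Once $B$ is
known to be finite, \eqref{eq:prod} writes $\chi_{\bL}$ as a product of
$\dim(\bL)$ polynomials, each with a simple root at $1$.

\noindent
(c) The convergence check in \S\ref{ss:est} cannot be skipped. The formal
identity \eqref{eq:chi} holds for the free Lie algebra on two generators
of degree $1$, whose entropy is $2$. Here $\chi_{\bL}(y)=1-2y$, and
\eqref{eq:est} fails for $y>1/2$.
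\end{rem}

\section{Koszul Lie algebras}
\label{s:koszul}
An $\N$-graded Lie algebra $\bL$ is \emph{Koszul} if it has finite type
and $H_{s,t}(\bL)=0$ for $s\neq t$. By the duality noted in
\S\ref{ss:euler}, this says that $\caU(\bL)$ is a Koszul algebra.

\begin{proof}[Proof of Corollary C]
The coefficient of $y^t$ in $\chi_{\bL}$ is $(-1)^t\dim H_{t,t}(\bL)$.
The space $H_{t,t}(\bL)$ is a subquotient of $\Lambda^t(\bL_1)$, which is
zero for $t>\dim(\bL_1)$. So $\chi_{\bL}$ is a polynomial of degree at
most $\dim(\bL_1)$, and Theorem~\ref{thm:main} gives
$\dim(\bL)\leq\dim(\bL_1)$. Hence $\bL=\bL_1$ and
$[\bL,\bL]\subseteq\bL_2=0$.
\end{proof}

\end{document}
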